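\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\oE}{\overline{\mathcal E}}
\newcommand{\F}{\mathcal F}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfz}{\mathfrak z}
\newcommand{\umfg}{\underline{\mathfrak g}}
\newcommand{\soq}{{\mathfrak{so}(q)}}
\newcommand{\Oq}{{\mathbf O(q)}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
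\newcommand{\Out}{\operatorname{Out}}
\numberwithin{equation}{section}

\begin{document}

\title[Closed Leaves and Monodromy]{Closed Leaves and Basic Cohomology of Riemannian Foliations with Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and T\"oben proved that for a Killing foliation the total basic Betti number of the union of the closed leaves is at most that of the ambient manifold. We extend their theorem, with its equality case, to Riemannian foliations whose Molino sheaf has arbitrary monodromy. The general statement concerns basic $L^2$-Betti numbers; if the structural algebra is not abelian, one has to restrict to the nondegenerate components of the union of the closed leaves. The inequality for ordinary basic Betti numbers follows for a large class of monodromy groups, including free, right-angled Artin and poly-$\ZZ$ groups. Conversely, every finitely generated subgroup of $\GL_n(\ZZ)$ that is not locally indicable is the monodromy group of a counterexample on a compact manifold. Among amenable such groups, the inequality therefore characterizes the locally indicable ones.
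\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a Riemannian foliation on a connected manifold $M$ with a complete bundle-like metric, and assume that the space $M/\oF$ of leaf closures is compact. The leaf closures are the orbits of a locally constant sheaf $\umfg$ of transverse Killing fields, the Molino sheaf, whose stalk $\mfg$ is the structural algebra. If this sheaf is constant, then $\mfg$ is abelian and $\F$ is called a Killing foliation. For transversely oriented Killing foliations, Goertsches and T\"oben \cite[Theorem 1]{GT} showed that the union $C$ of the closed leaves satisfies
\begin{equation}\label{eq:GT}
\dim H^*(C/\F)\leq \dim H^*(M,\F),
\end{equation}
with equality exactly if the transverse $\mfg$-action is equivariantly formal.

Caramello \cite{Car} removed the orientation hypothesis and extended \eqref{eq:GT} to neat singular Killing foliations. Lin and Sjamaar \cite{LS} proved the underlying localization theorem for isometric transverse actions of abelian Lie algebras on general Riemannian foliations. These results start from a globally defined action, which a Molino sheaf with monodromy does not provide.

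In fact \eqref{eq:GT} can fail in the presence of monodromy. Let $\mathbf O(2)$ act on $S^2$ fixing the poles, and diagonally on $S^2\times S^2$. The suspension of a finitely generated dense subgroup is a transversely oriented Riemannian foliation with four closed leaves, whose basic cohomology $H^*(S^2\times S^2)^{\mathbf O(2)}$ has dimension two. This raises two questions. What replaces \eqref{eq:GT} in general, and for which monodromy groups does \eqref{eq:GT} itself remain true?

If there is a closed leaf, then $\mfg$ is of compact type, i.e., it is the Lie algebra of a compact group. We lose nothing by assuming this throughout. By the {\em monodromy group} $\Gamma$ we mean the image of $\pi_1(M)$ in $\Out(\mfg)=\Aut(\mfg)/\Inn(\mfg)$. Thus $\F$ is Killing if and only if $\mfg$ is abelian and $\Gamma=1$. We call a component of $C$ {\em nondegenerate} if a maximal abelian subalgebra of $\mfg$ annihilates no nonzero vector normal to it, and write $C_0$ for the union of these components. For abelian $\mfg$ we have $C_0=C$.

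The group $\Gamma$ is finitely generated and linear. It therefore has a {\em tower}, i.e., a chain $\Gamma_1\supset\Gamma_2\supset\cdots$ of torsion-free normal subgroups of finite index $d_i$ with trivial intersection. Let $M_i\to M$ be the associated coverings. If $Y$ is $M$ or a union of components of $C$, and $Y_i$ is its preimage in $M_i$, we put
\begin{equation}\label{eq:defbeta}
\beta_j(Y)=\lim_{i\to\infty}\frac{\dim H^j(Y_i,\F)}{d_i},\qquad \beta(Y)=\sum_j\beta_j(Y).
\end{equation}
These {\em basic $L^2$-Betti numbers} exist and do not depend on the tower. If $\Gamma$ is torsion-free, then $\beta(C_0)$ is just $\dim H^*(C_0/\F)$. Our answer to the first question requires no hypothesis on $\Gamma$ (Theorems \ref{thm:ineq} and \ref{thm:equality}).

\begin{thmintro}\label{intro:L2}
We have
$$
\beta(C_0)\leq\beta(M).
$$
If $\mfg$ is abelian, so that $C_0=C$, equality holds if and only if $\F$ is $L^2$-equivariantly formal in the sense of \eqref{eq:formal}.
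\end{thmintro}

For a Killing foliation this is the theorem of Goertsches and T\"oben. To return to ordinary Betti numbers we compare the von Neumann rank $\rk_\Gamma$ with the rank of the augmentation $\varepsilon:\RR\Gamma\to\RR$, and consider the condition
\begin{equation}\label{condition}
\rk_\Gamma A\geq\rk\varepsilon(A)\quad\text{for every matrix $A$ over $\RR\Gamma$.}
\end{equation}
A group is {\em locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\ZZ$. Condition \eqref{condition} is known to hold if $\Gamma$ is residually (amenable and locally indicable), see Proposition \ref{prop:residual}. Examples are poly-$\ZZ$ groups, free groups, orientable surface groups and right-angled Artin groups. We obtain (Theorem \ref{thm:ordinary})

\begin{thmintro}\label{intro:ordinary}
If $\Gamma$ satisfies \eqref{condition}, then
$$
\dim H^*(C_0/\F)\leq\dim H^*(M,\F),
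$$
and the two sides differ by at least $2$ unless $\Gamma=1$. If in addition $\mfg$ is abelian, then \eqref{eq:GT} holds, with equality if and only if $\F$ is an equivariantly formal Killing foliation.
\end{thmintro}

In the other direction we prove (Theorems \ref{thm:converse} and \ref{thm:nonabelian})

\begin{thmintro}\label{intro:converse}
In each of the following cases there are transversely oriented Riemannian foliations on compact manifolds, with structural algebra $\mfg$ and monodromy group $\Gamma$, for which $\dim H^*(C/\F)-\dim H^*(M,\F)$ is arbitrarily large.
\begin{enumerate}
\item $\mfg=\RR^n$, and $\Gamma$ is any finitely generated subgroup of $\GL_n(\ZZ)$ that is not locally indicable.
\item $\mfg$ is any nonabelian Lie algebra of compact type, and $\Gamma=1$.
\end{enumerate}
\end{thmintro}

By the second part, $C_0$ cannot be replaced by $C$ in Theorems \ref{intro:L2} and \ref{intro:ordinary} for any nonabelian $\mfg$. Concerning the first part, note that for compact $M$ and abelian $\mfg$ the monodromy group is always isomorphic to a group of integer matrices (Remark \ref{rem:integral}). Together, Theorems \ref{intro:ordinary} and \ref{intro:converse} give

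\begin{corintro}\label{intro:iff}
Let $\Gamma\subset\GL_n(\ZZ)$ be finitely generated and amenable. Then \eqref{eq:GT} holds for all $(M,\F)$ with structural algebra $\RR^n$ and monodromy group $\Gamma$ if and only if $\Gamma$ is locally indicable.
\end{corintro}

We have not been able to remove amenability from the ``if'' part. The only undecided case is that of locally indicable groups violating \eqref{condition}, and conjecturally there are none. Indeed, for a locally indicable group $\rk_\Gamma$ is the rank over the Hughes-free division ring \cite{JL}, and Jaikin-Zapirain \cite{Jai21} conjectured that this division ring is universal, which would imply \eqref{condition}. See \cite{FGS} for a recent discussion of the conjecture. None of our results depends on it.

The idea of the proof of Theorem \ref{intro:L2} is as follows. The Cartan model still makes sense if the polynomial ring is replaced by the flat bundle $S(\umfg^*)$. Its cohomology is no longer a module over $S(\mfg^*)$, so we measure its growth instead of localizing it. The closed leaves bound this growth from below, and the basic cohomology with coefficients in the bundles $S^k(\umfg^*)$ bounds it from above. In the limit along a tower these coefficients can be untwisted by a theorem of Boschheidgen and Jaikin-Zapirain \cite{BJ}.

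In Section \ref{sec:monodromy} we show that the covering defined by $\Gamma$ essentially comes from the space of leaf closures. Section \ref{sec:cartan} extends the correspondence principle of \cite{GT} to nonconstant Molino sheaves. In Section \ref{sec:L2} we construct a finite model of the basic complex over $\RR\Gamma$. Theorems \ref{intro:L2} and \ref{intro:ordinary} are proved in Section \ref{sec:Borel}, and Theorem \ref{intro:converse} in Section \ref{sec:examples}. The appendices contain the required facts on group rings and on equivariant thickenings. All (co)homology has real coefficients.

\section{The monodromy of the Molino sheaf}\label{sec:monodromy}

\subsection{The Molino bundle}
Let $q$ be the codimension of $\F$, let $\pi:P\to M$ be the $\Oq$-bundle of transverse orthonormal frames, and let $\E$ be the lifted foliation. We use the following facts from \cite[Chapters 4 and 5]{Molino}; see also \cite[Section 4.1]{GT}.

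The foliation $\E$ has a transverse parallelism, which is orthonormal for an $\Oq$-invariant transverse metric. Its leaf closures are the fibers of an $\Oq$-equivariant locally trivial fibration $\rho:P\to W$. We have $W/\Oq=M/\oF$, so $W$ is compact. Local sections of $\umfg$ lift to $\Oq$-invariant transverse fields on $P$ that commute with all global transverse fields. Regarding $\umfg$ as a flat vector bundle, evaluation identifies $\pi^*\umfg$ with $T\oE/T\E$.

Let $\mfg_x\subset\mfg$ consist of the germs that vanish at $x\in M$. The leaf through $x$ is closed if and only if $\mfg_x=\mfg$. For $p\in\pi^{-1}(x)$, the lift of $X\in\mfg$ is vertical at $p$ exactly if $X\in\mfg_x$, and then its value is given by the linearization of $X$ at $x$. Hence
\begin{equation}\label{eq:isotropy}
\soq_{\rho(p)}\cong\mfg_x.
\end{equation}
In particular $\mfg$ is of compact type if $C\neq\emptyset$. We write $\mfg=\mfz\oplus\mfs$ with $\mfz$ central and $\mfs$ semisimple, and denote the rank of $\mfg$ by $r$. The group $\Out(\mfg)=\GL(\mfz)\times\Out(\mfs)$ is linear, since its second factor is finite.

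As $C$ is locally the common zero set of transverse Killing fields, it is a closed submanifold. It has finitely many components because $M/\oF$ is compact. From now on $Y$ denotes either $M$ or a union of components of $C$, and we put $Y_P=\pi^{-1}(Y)$ and $Y_W=\rho(Y_P)$. A form with values in a flat bundle is called basic if its components in flat frames are basic. The operators $d$, $i_X$ and $L_X$ act on these components.

\begin{lemma}\label{lem:invariance}
\begin{enumerate}
\item The monodromy of $\pi^*\umfg$ along a loop in a fiber of $\rho$ is an inner automorphism.
\item Every basic form $\omega$ on $Y_P$ or $Y$ with values in $S^k(\umfg^*)$ satisfies $L_X\omega+X\cdot\omega=0$ for all local sections $X$ of $\umfg$. Here the dot denotes the coadjoint action on the coefficients.
\end{enumerate}
\end{lemma}
\begin{proof}
The orthogonal projections of the parallelism to $T\oE/T\E$ are global transverse fields spanning this bundle. Choose among them fields $s_1,\ldots,s_m$ that form a basis at a given point. Their Gram determinant is a basic function, so they form a frame on a saturated neighborhood of the fiber through that point. If we regard $s_j$ as a basic section of $\pi^*\umfg$, the fact that it commutes with $X$ reads
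\begin{equation}\label{eq:frame}
L_Xs_j+\operatorname{ad}_Xs_j=0.
\end{equation}
In a parallel trivialization along a path in the fiber, all $s_j$ therefore solve one equation $s'=-\operatorname{ad}_{X(t)}s$. Its fundamental solution lies in $\Inn(\mfg)$, which proves (1).

For (2) it suffices to treat $Y_P$. Extend $\omega$ by zero on the directions normal to $Y_P$. Inserting fields of the parallelism into the form part and the $s_j$ into the polynomial part gives basic functions. These are constant on the fibers of $\rho$, hence annihilated by $X$. All inserted arguments are invariant, the $s_j$ by \eqref{eq:frame}. So $\omega$ is invariant.
\end{proof}

\subsection{The monodromy covering}\label{sec:covering}
Let $\widetilde M\to M$ be the connected regular covering with group $\Gamma$. By Lemma \ref{lem:invariance} its pullback to $P$ is trivial on the fibers of $\rho$. It is thus the pullback of a covering $\widetilde W\to W$, and $\Oq$ acts on $\widetilde W$, commuting with $\Gamma$. The action of $\Gamma$ on the connected, locally compact space $\widetilde Q=\widetilde W/\Oq$ is proper and cocompact, so $\Gamma$ is finitely generated. By the theorems of Malcev and Selberg it has a tower.

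The commuting sheaf of $\E$ can be computed on saturated neighborhoods of the fibers of $\rho$, over which our coverings are trivial. Hence the Molino sheaf of $M_i=\widetilde M/\Gamma_i$ is the pullback of $\umfg$, its monodromy group is $\Gamma_i$, and its associated $\Oq$-manifold is $W_i=\widetilde W/\Gamma_i$.

\begin{lemma}\label{lem:trivial}
If $\Gamma$ is torsion-free, then $\widetilde M\to M$ is trivial over a saturated neighborhood of each leaf closure, and over each component of $C$.
\end{lemma}
\begin{proof}
A proper action of a torsion-free discrete group is free. So $\widetilde M$ is the pullback of the covering $\widetilde Q\to M/\oF$, which gives the first claim.

Let $N$ be a component of $C$ and $\nabla$ the transverse Levi-Civita connection. A local section $X$ of $\umfg$ vanishes on $N$. It is therefore determined by $\nabla X$, and $\nabla X$ is parallel along $N$ because of the Killing identity $\nabla_v\nabla X=R(v,X)$. Thus the monodromy along a loop in $N$ is conjugation by an element of the normalizer of $\mfg\subset\soq$ in $\Oq$. This normalizer is compact, and its Lie algebra is the sum of $\mfg$ and a commuting ideal. Its image in $\Out(\mfg)$ is therefore finite. So $\pi_1(N)$ has finite, hence trivial, image in $\Gamma$.
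\end{proof}

Since the $\nabla X$ are parallel along $N$, nondegeneracy of $N$ can be tested at any one of its points.

\begin{rem}\label{rem:integral}
Let $M$ be compact and $\mfg$ abelian. On a fiber of $\rho$ the identification $T\oE/T\E=\mfg$ is a closed $\mfg$-valued one-form. Its periods form a finitely generated subgroup $\Delta\subset\mfg$, which spans $\mfg$ because an exact one-form on a compact manifold has a zero. The flows of foliate fields representing the parallelism transport this form from fiber to fiber. Hence $\Gamma$ preserves $\Delta$ and embeds in $\GL(\Delta)$.
\end{rem}

\section{Equivariant basic cohomology with monodromy}\label{sec:cartan}

\subsection{The Cartan complex}
Let $X_a$ be a local flat frame of $\umfg$ with dual frame $u_a$. The operator $\iota_\mfg=\sum_a u_ai_{X_a}$ does not depend on the frame, so it acts on
$$
\Omega_\mfg^n(Y,\F)=\bigoplus_k\Omega^{n-2k}(Y,\F;S^k(\umfg^*)).
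$$
It anticommutes with $d$ by Lemma \ref{lem:invariance}. We denote the cohomology of $d+\iota_\mfg$ by $H^*_\mfg(Y,\F)$. For a Killing foliation this is the equivariant basic cohomology of \cite{GT}.

Let $I^k=S^k(\mfg^*)^\mfg$, which is a representation of $\Gamma$. We use the same symbol for a representation of $\Gamma$ and for the associated flat bundle.

\begin{lemma}\label{lem:casimir}
We have $\dim H^n_\mfg(Y,\F)\leq\sum_k\dim H^{n-2k}(Y,\F;I^k)$, with equality if $Y\subset C$.
\end{lemma}
\begin{proof}
Filtering by polynomial degree gives the inequality with $S^k(\umfg^*)$ in place of $I^k$. It is an equality if $Y\subset C$, since then $\iota_\mfg=0$.

The decomposition $S^k(\mfg^*)=I^k\oplus\mfs\cdot S^k(\mfg^*)$ is $\Aut(\mfg)$-invariant. Let $Z_b$ be a basis of $\mfs$ that is orthonormal for the negative of the Killing form. The operator $h=\sum_bZ_b\cdot i_{Z_b}$ is globally defined, and Lemma \ref{lem:invariance} gives $(dh+hd)\omega=-\sum_bZ_b\cdot Z_b\cdot\omega$. This Casimir operator is invertible on $\mfs\cdot S^k(\mfg^*)$, so that summand contributes no cohomology.
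\end{proof}

\subsection{The correspondence principle}
For Killing foliations the following is proved in \cite[Section 4.3]{GT}. We use the same two commuting actions on $P$.

\begin{prop}\label{prop:correspondence}
$H^*_\mfg(Y,\F)\cong H^*_\Oq(Y_W)$ as graded vector spaces.
\end{prop}
\begin{proof}
On $\Omega(Y_P,\E;S(\umfg^*)\otimes S(\soq^*))^{\Oq}$ we have three anticommuting differentials $d$, $\iota_\mfg$ and $\iota_\soq$. We compute the cohomology of their sum in two ways.

The orthogonal projection onto $T\oE/T\E$ is an $\Oq$-invariant basic one-form $\sum_a\theta_aX_a$ with values in $\pi^*\umfg$. The operator $\kappa=\sum_a\theta_a\wedge\partial/\partial u_a$ is globally defined, and
$$
\iota_\mfg\kappa+\kappa\iota_\mfg=\sum_au_a\frac{\partial}{\partial u_a}+\sum_a\theta_a\wedge i_{X_a}.
$$
The right hand side multiplies by the total degree in the $u_a$ and $\theta_a$. So the $\iota_\mfg$-cohomology is the subcomplex on which this degree is zero. By Lemma \ref{lem:invariance} its elements are pullbacks under $\rho$, i.e., it is the Cartan complex of the $\Oq$-manifold $Y_W$. The double complex with differentials $\iota_\mfg$ and $d+\iota_\soq$ has finitely many terms in each total degree. Hence the total cohomology is $H^*_\Oq(Y_W)$.

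The same argument applies to $\iota_\soq$, with the connection form of $\nabla$ in place of $\theta$. The resulting subcomplex is $\pi^*\Omega_\mfg(Y,\F)$.
\end{proof}

\section{Basic $L^2$-Betti numbers}\label{sec:L2}

We call a bounded complex of free $\RR\Gamma$-modules {\em perfect} if it is homotopy equivalent to a bounded complex of finitely generated free modules. An extension of perfect complexes splits in each degree, so it is a mapping cone and again perfect. We will use that the basic cohomology of a complete Riemannian foliation with compact space of leaf closures is finite-dimensional; see \cite{ESH} and \cite[Section 3.3]{GT}.

Assume that $\Gamma$ is torsion-free. Let $\K$ be the complex of those basic forms on $\widetilde M$ whose support lies over a compact subset of $\widetilde Q$. For a finite-dimensional representation $V$ of $\Gamma$, summation over $\Gamma_i$ gives an isomorphism from the coinvariants,
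\begin{equation}\label{eq:coinv}
(\K\otimes V)_{\Gamma_i}\cong\Omega(M_i,\F;V).
\end{equation}
The inverse is multiplication by a function in $\K$ whose $\Gamma_i$-translates sum to $1$. In the same way $\K_\Gamma\cong\Omega(M,\F)$.

\begin{prop}\label{prop:perfect}
The complex $\K$ is perfect.
\end{prop}
\begin{proof}
For a saturated open set $U\subset M$, let $\Omega_c(U)$ be the complex of basic forms on $M$ with support in $U$, and let $\K(U)\subset\K$ consist of the forms supported over $U$.

Suppose that $U=\{f>0\}$, where $f$ is basic and has $0$ as a regular value. We claim that $\Omega_c(U)$ has finite-dimensional cohomology. The double $D=\{(x,s)\in M\times\RR\mid s^2=f(x)\}$ and its hypersurface $Z=\{s=0\}$ carry complete Riemannian foliations with compact spaces of leaf closures. The quotient of $\Omega(D,\F)$ by $\Omega_c(U)\oplus\Omega_c(U)$ is the complex of germs of basic forms along $Z$. The flow of $\operatorname{grad}s/|\operatorname{grad}s|^2$ identifies a saturated neighborhood of $Z$ with the foliated product of $Z$ and an interval. So the complex of germs has cohomology $H^*(Z,\F)$, and the claim follows from the long exact sequence.

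By Lemma \ref{lem:trivial} there is a basic partition of unity $\phi_1,\ldots,\phi_m$, subordinate to saturated open sets $O_j$ over which $\widetilde M$ is trivial. Choose a common regular value $c\in(0,1)$ of the partial sums, and put $U_j=\{\phi_1+\cdots+\phi_j>c\}$. Then $\emptyset=U_0\subset\cdots\subset U_m=M$ and $U_j=U_{j-1}\cup(U_j\cap O_j)$. Using basic partitions of unity we get
$$
\frac{\K(U_j)}{\K(U_{j-1})}\cong\frac{\K(U_j\cap O_j)}{\K(U_{j-1}\cap O_j)}\cong\RR\Gamma\otimes\frac{\Omega_c(U_j\cap O_j)}{\Omega_c(U_{j-1}\cap O_j)}\cong\RR\Gamma\otimes\frac{\Omega_c(U_j)}{\Omega_c(U_{j-1})}.
$$
These complexes are perfect by the claim. Hence so is $\K$.
\end{proof}

Combining this with \eqref{eq:coinv} and Theorem \ref{thm:L2facts}, we see that $\beta_j(M)$ exists and equals the $j$th $L^2$-Betti number of $\K$, and that
\begin{equation}\label{eq:untwist}
\lim_{i\to\infty}\frac{\dim H^j(M_i,\F;V)}{d_i}=\beta_j(M)\dim V.
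\end{equation}
For $Y\subset C$, Lemma \ref{lem:trivial} gives $\beta_j(Y)=\dim H^j(Y,\F)$. This equals $\dim H^j(Y/\F)$ by the de Rham theorem for orbifolds, see \cite[Section 3.5]{GT}.

If $\Gamma$ has torsion, we apply the above to $M_1$, which multiplies all limits by $d_1$. So the limits \eqref{eq:defbeta} always exist. Two towers $(\Gamma_i)$ and $(\Gamma_i')$ give the same values, because each gives the same values as $(\Gamma_i\cap\Gamma_i')$.

\section{Borel-type inequalities}\label{sec:Borel}

Theorem \ref{intro:L2} is unaffected by passing to $M_1$, and all our statements are trivial for $\mfg=0$. In this section we therefore assume that $\Gamma$ is torsion-free and $r\geq1$.

\subsection{Growth of equivariant basic cohomology}
Put $a_\ell=\sum_{k\leq\ell}\dim I^k$. By Chevalley's theorem $S(\mfg^*)^\mfg$ is a polynomial ring on $r$ homogeneous generators. So $\dim I^k=O(k^{r-1})$, and $a_\ell$ is bounded below by a positive multiple of $\ell^r$.

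\begin{prop}\label{prop:growth}
There is a constant $c$ such that for all $i$ and all $\ell\geq1$
$$
\frac1{d_i}\sum_{n\leq2\ell}\dim H^n_\mfg(M_i,\F)-a_\ell\,\beta(C_0)\geq-c\,\ell^{r-1}.
$$
If $\mfg$ is abelian, the left hand side is also at most $c\,\ell^{r-1}$.
\end{prop}
\begin{proof}
By \eqref{eq:isotropy} the isotropy groups of $W$ have rank at most $r$. Let $W'$ be the closed set on which the rank is $r$. On a transversal through a point of $C_0$ the action of $\mfg$ is linear in normal coordinates. By nondegeneracy, the isotropy algebra of a nearby point outside $C_0$ contains no maximal abelian subalgebra of $\mfg$, so it has rank less than $r$. Thus $(C_0)_W$ is open and closed in $W'$. For abelian $\mfg$ the two sets coincide.

By \cite{Illman}, $W$ is a finite $\Oq$-CW complex, say with $e$ cells, and $W'$ is a subcomplex. Let $W_i'$ be its preimage in $W_i$. The complement of $W_i'$ consists of at most $d_ie$ cells. The isotropy group $H$ of such a cell has rank less than $r$, so $H^*(BH)$ embeds in a polynomial ring on $r-1$ generators of degree two. Therefore
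$$
\sum_{n\leq2\ell+1}\dim H^n_\Oq(W_i,W_i')\leq d_ie(\ell+1)^{r-1}.
$$
By the long exact sequence of the pair, the total dimensions of $H^*_\Oq(W_i)$ and $H^*_\Oq(W_i')$ in degrees $\leq2\ell$ differ by at most this number.

By Proposition \ref{prop:correspondence} the first space is $H^*_\mfg(M_i,\F)$. The second contains $H^*_\mfg((C_0)_i,\F)$ as a direct summand, and equals it if $\mfg$ is abelian. By Lemmas \ref{lem:trivial} and \ref{lem:casimir}, the dimension of this summand in degrees $\leq2\ell$ is
$$
d_i\sum_{j+2k\leq2\ell}\beta_j(C_0)\dim I^k=d_i\big(a_\ell\,\beta(C_0)+O(\ell^{r-1})\big),
$$
with an error term independent of $i$.
\end{proof}

\begin{thm}\label{thm:ineq}
We have $\beta(C_0)\leq\beta(M)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:growth} and Lemma \ref{lem:casimir},
$$
a_\ell\,\beta(C_0)-c\,\ell^{r-1}\leq\sum_{k\leq\ell}\frac{\dim H^*(M_i,\F;I^k)}{d_i}.
$$
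For fixed $\ell$ and $i\to\infty$ the right hand side tends to $a_\ell\,\beta(M)$ by \eqref{eq:untwist}. Now divide by $a_\ell$ and let $\ell\to\infty$.
\end{proof}

\subsection{The equality case}
Let $\mfg$ be abelian, and put $\beta_n^\mfg(M)=\lim_i\dim H^n_\mfg(M_i,\F)/d_i$. The existence of these limits is shown below. We call $\F$ {\em $L^2$-equivariantly formal} if
\begin{equation}\label{eq:formal}
\sum_n\beta_n^\mfg(M)\,t^n=\frac{1}{(1-t^2)^r}\sum_j\beta_j(M)\,t^j.
\end{equation}
For $\Gamma=1$ this says that the spectral sequence of the Cartan complex collapses at $E_1$, which is equivalent to equivariant formality \cite[Section 3.6]{GT}.

\begin{thm}\label{thm:equality}
If $\mfg$ is abelian, then $\beta(C)=\beta(M)$ if and only if \eqref{eq:formal} holds.
\end{thm}
\begin{proof}
Grade $R=S(\mfg^*)$ by polynomial degree. By a module we mean a graded $R$-module with a compatible $\Gamma$-action. For a module $E$ we write $E_{\leq\ell}$ for the quotient $E/E_{>\ell}$.

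The Molino sheaf is constant on $\widetilde M$. For a finite-dimensional module $E$ we can thus form the complex of $\RR\Gamma$-modules $\K_E=(\K\otimes E,d+\iota_\mfg)$, in which $E_k$ has degree $2k$. It has a finite filtration with quotients $\K\otimes E_k$. So it is perfect, and Theorem \ref{thm:L2facts} gives
\begin{equation}\label{eq:degreewise}
\beta_n(\K_E)\leq\sum_k\beta_{n-2k}(M)\dim E_k.
\end{equation}
We consider the total defect in these inequalities,
$$
\delta(E)=\beta(M)\dim E-\sum_n\beta_n(\K_E)\geq0.
$$
It is additive on direct sums. For a submodule $E'$ and a finite-dimensional representation $V$ of $\Gamma$, Theorem \ref{thm:L2facts} yields
\begin{equation}\label{eq:defect}
\delta(E)\geq\delta(E')+\delta(E/E'),\qquad\delta(E\otimes V)=\delta(E)\dim V.
\end{equation}

For $E=R_{\leq\ell}$, the complex $(\K_E)_{\Gamma_i}$ is the quotient of $\Omega_\mfg(M_i,\F)$ by a subcomplex in degrees $\geq2\ell+2$. Hence $\beta_n^\mfg(M)$ exists and equals $\beta_n(\K_E)$ for $n\leq2\ell$. The degrees $n>2\ell$ contribute $O(\ell^{r-1})$ in total to either side of \eqref{eq:degreewise}. Proposition \ref{prop:growth} now shows that
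\begin{equation}\label{eq:asymptotic}
\delta(R_{\leq\ell})=(\beta(M)-\beta(C))\,a_\ell+O(\ell^{r-1}).
\end{equation}
If \eqref{eq:formal} holds, then \eqref{eq:degreewise} is an equality for $E=R_{\leq\ell}$ and $n\leq2\ell$. So $\delta(R_{\leq\ell})=O(\ell^{r-1})$, and $\beta(C)=\beta(M)$.

Conversely, assume $\beta(C)=\beta(M)$. It suffices to show that $\delta(R_{\leq j})=0$ for every $j$. Let $m=\dim R_{\leq j}$, and let $R'$ be the ring of polynomials in $(\xi_1,\ldots,\xi_m)\in\mfg^m$. We turn $F=(R')^m$ into a module by letting $f\in R$ act on the $b$th summand as $f(\xi_b)$. Then
$$
\mu:R\otimes R'\to F,\qquad f\otimes w\mapsto(f(\xi_1)w,\ldots,f(\xi_m)w),
$$
is a map of modules, where $R$ acts on the first factor. It is injective on $\bigoplus_{k\leq j}R_k\otimes R'$, because $\det(f_a(\xi_b))$ is a nonzero polynomial for linearly independent $f_1,\ldots,f_m$.

Put $F^k=\mu(R\otimes R'_{\geq k})$. By the injectivity just noted, the kernel of $\mu$ on $R\otimes R'_{\geq k}$ lies in degrees greater than $k+j$. So the projection $R\otimes R'_{\geq k}\to R_{\leq j}\otimes R'_k$ induces a surjection from $F^k/F^{k+1}$. For $k\leq\ell-j$ the same is true of the images of the $F^k$ in $F_{\leq\ell}$. By \eqref{eq:defect},
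$$
\delta(R_{\leq j})\dim R'_{\leq\ell-j}\leq\delta(F_{\leq\ell}).
$$
On the other hand, each summand of $F$ is isomorphic to $R\otimes R''$, where $R''$ is the ring of polynomials on $\mfg^{m-1}$. Thus \eqref{eq:defect} and \eqref{eq:asymptotic} give
$$
\delta(F_{\leq\ell})=m\sum_{k\leq\ell}\delta(R_{\leq\ell-k})\dim R''_k=O(\ell^{rm-1}).
$$
Since $\dim R'_{\leq\ell-j}$ grows like $\ell^{rm}$, we conclude that $\delta(R_{\leq j})=0$.
\end{proof}

\subsection{Ordinary basic Betti numbers}
A group satisfying \eqref{condition} is locally indicable by Lemma \ref{lem:matrix}. It is in particular torsion-free, so no passage to $M_1$ is involved in the next theorem.

\begin{thm}\label{thm:ordinary}
If $\Gamma$ satisfies \eqref{condition}, then $\dim H^*(C_0/\F)\leq\dim H^*(M,\F)$. If $\Gamma\neq1$, the difference is at least $2$.
\end{thm}
\begin{proof}
Replace $\K$ by a homotopy equivalent finite free complex, with ranks $n_j$ and differentials $A_j$, and let $b_j=\dim H^j(M,\F)$. Then
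$$
\beta_j(M)=n_j-\rk_\Gamma A_j-\rk_\Gamma A_{j-1},\qquad b_j=n_j-\rk\varepsilon(A_j)-\rk\varepsilon(A_{j-1}).
$$
So the numbers $b_j-\beta_j(M)$ are nonnegative and have alternating sum zero. If $\Gamma\neq1$, then $\Gamma$ is infinite and $\beta_0(M)=\lim1/d_i=0$, whereas $b_0=1$. In this case their sum is at least $2$. Finally, $\dim H^*(C_0/\F)=\beta(C_0)\leq\beta(M)$ by Theorem \ref{thm:ineq}.
\end{proof}

The last statement of Theorem \ref{intro:ordinary} now follows from Theorem \ref{thm:equality} for $\Gamma=1$.

\section{Foliations that violate the inequality}\label{sec:examples}

\subsection{Groups that are not locally indicable}
For a space or a pair $X$ we write $b(X)$ for the total Betti number.

\begin{thm}\label{thm:converse}
Let $\Gamma\subset\GL_n(\ZZ)$ be finitely generated and not locally indicable. There are transversely oriented Riemannian foliations on compact connected manifolds, with structural algebra $\RR^n$ and monodromy group $\Gamma$, for which $\dim H^*(C/\F)-\dim H^*(M,\F)$ is arbitrarily large.
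\end{thm}
\begin{proof}
Put $T=\RR^n/\ZZ^n$, $G=T\rtimes\Gamma$ and $U=(S^1)^n$. Let $g_1,\ldots,g_s$ and $J$ be as in Lemma \ref{lem:matrix}, and let $\lambda$ be a positive integer. We first construct a singular counterexample, in which the homology of the whole space is governed by $\varepsilon(J)$ and that of the fixed point set by $J$.

{\em Step 1: A cell complex.} Start with a wedge of circles $K^1$, one for each element of a finite generating set of $\Gamma$. Attach $s$ two-spheres $\tau_j$ at the vertex. The second homotopy group of the result is the free $\ZZ\pi_1(K^1)$-module on the $\tau_j$. We can therefore attach three-cells $\sigma_1,\ldots,\sigma_s$ such that in the $\Gamma$-covering, for preferred lifts of the cells,
$$
\partial\sigma_i=\sum_jJ_{ij}\tau_j.
$$
Let $K$ be the union of $\lambda$ copies of this complex along $K^1$, and $\widetilde K$ its $\Gamma$-covering. We use the same preferred lifts in all copies.

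Given finite sets $S_0,\ldots,S_3\subset\Gamma$, we put $S(y)=gS_k$ if $y\in\widetilde K$ lies in the $g$-translate of a preferred open $k$-cell. Let $S_3=\{1,g_1^{-1},\ldots,g_s^{-1}\}$. Choose nonempty $S_2,S_1,S_0$, in this order, so large that $S(y)\subset S(y')$ whenever $y'$ lies in the closure of the open cell containing $y$. These choices can be made independently of $\lambda$.

Next choose characters $\chi_1,\ldots,\chi_n$ of $T$ such that, for each $k$,
\begin{enumerate}
\item for each $a$, the characters $g\chi_a$ with $g\in S_k$ are distinct;
\item $h_1\chi_1,\ldots,h_n\chi_n$ are linearly independent for all $h_1,\ldots,h_n\in S_k$.
\end{enumerate}
This is possible because we only have to avoid finitely many proper algebraic subsets of $\ZZ^{n\times n}$. Let $E_a$ be the $G$-module with complex basis $(e_g)_{g\in\Gamma}$, on which $\Gamma$ acts by left translation and $T$ acts on $e_g$ through $g\chi_a$. Define
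$$
\B'=\{(y,z_1,\ldots,z_n)\mid y\in\widetilde K,\ z_a\in E_a\text{ a unit vector supported in }S(y)\}.
$$
This is a connected $G\times U$-space, where $U$ acts on the $z_a$ by scalars. It is built by attaching finitely many pieces $\Gamma\times D^k\times(S^{2|S_k|-1})^n$.

By (2) the $T$-stabilizers are finite of bounded order. So they lie in the subgroup $T[m]$ of $m$-torsion points for some $m$. Put $\B=\B'/T[m]$ and identify $G/T[m]$ with $G$. Then $G$ acts freely on $\B$, and $U$ acts with finite stabilizers. We set
$$
X=\B/(\Gamma\times U),\qquad X^T=(\B/U)^T/\Gamma.
$$
Let $X_1$ and $X_1^T$ be the parts of these spaces over $K^1$. They do not depend on $\lambda$.

{\em Step 2: Betti numbers.} The fiber of $X$ over a point of a $k$-cell is $Z_k/T[m]$, where $Z_k=(\CC P^{|S_k|-1})^n$. It has the same homology as $Z_k$, of total dimension $|S_k|^n$. All products of linear embeddings $Z_3\to Z_2$ induce the same injection $\varphi$ in homology. Hence $H_*(X,X_1)$ is the homology of $\lambda$ copies of the two-term complex
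$$
\varepsilon(J)\otimes\varphi:H_*(Z_3)^s\to H_*(Z_2)^s.
$$
This map is injective. With $\nu=s\lambda(|S_2|^n-|S_3|^n)$ we get $b(X,X_1)=\nu$.

By (1), $(\B/U)^T=\{(y,h)\in\widetilde K\times\Gamma^n\mid h\in S(y)^n\}$. So $X^T$ is obtained from $X_1^T$ by attaching $s\lambda|S_2|^n$ two-cells and $s\lambda|S_3|^n$ three-cells, and
$$
b(X^T,X_1^T)=\nu+2\dim H_3(X^T).
$$
Since $\Gamma$ acts freely on $\Gamma^n$, the part with $h=(1,\ldots,1)$ embeds in $X^T$. It is the subcomplex $\{y\mid1\in S(y)\}$ of $\widetilde K$. By the choice of $S_3$ it contains, for each of the $\lambda$ copies, the nonzero chain $\sum_i(g_i-1)\sigma_i$. This chain is a cycle by Lemma \ref{lem:matrix}. Therefore $\dim H_3(X^T)\geq\lambda$, and
\begin{equation}\label{eq:gain}
b(X^T)-b(X)\geq2\lambda-b(X_1)-b(X_1^T).
\end{equation}

{\em Step 3: A manifold.} Applying \cite{Illman} to the $T\times U$-manifolds $(S^{2|S_k|-1})^n$, we see that $\B$ satisfies the hypothesis of Lemma \ref{lem:thickening}. Let $B_0$ be the manifold given by that lemma. It is orientable, and $G$ acts on its orientation through $\det:\Gamma\to\{\pm1\}$. Put
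$$
B_1=B_0\times D(\CC^n)\times[-1,1],
$$
with rounded corners, where $U$ acts on the disc in the standard way and $G$ acts on the interval through $\det$. Then $B_1$ has a $G\times U$-invariant orientation, and $G\times U$ acts freely on an open dense subset. Let $B$ be the double of $B_1$. It is connected, and it maps equivariantly to $\B$, hence to $\widetilde K$. So $U$ acts on $B$ with finite stabilizers, and $\Gamma$ acts freely and properly on $B/(T\times U)$.

Define $O_1,O_1^T$ from $B_1$, and $O,O^T$ from $B$, in the same way as $X,X^T$ from $\B$. Then $O_1\simeq X$ and $O_1^T\simeq X^T$ are compact orbifolds with boundary, with doubles $O$ and $O^T$. The first is oriented. So is the second: the components of $(B_1/U)^T$, like those of $(\B/U)^T$, have trivial stabilizer in $\Gamma$, and a generic element of $\mft$ orients their normal bundles. A double retracts onto its half, so Lefschetz duality gives
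\begin{equation}\label{eq:double}
b(O)=2b(X),\qquad b(O^T)=2b(X^T).
\end{equation}

{\em Step 4: A foliation.} Let $\Lambda=\ZZ^n\rtimes\Gamma$ act affinely on $\RR^n$, and on $B$ through the homomorphism $\Lambda\to G$, $(k,g)\mapsto(\sqrt2\,k,g)$, which has dense image. The diagonal action is free, proper and cocompact. So $M=(\RR^n\times B)/\Lambda$ is a compact connected manifold. Let $\F$ be induced by the products of $\RR^n$ with the $U$-orbits. A $G\times U$-invariant metric and the orientation of $B$ make $\F$ a transversely oriented Riemannian foliation.

Its holonomy pseudogroup is induced by the action of $\Lambda\times U$ on the local quotients of $B$ by $U$. Since $G\times U$ acts properly, the closure of this pseudogroup is the one induced by $G\times U$. The Molino sheaf consists of the infinitesimal transformations of the closure \cite[Appendix D]{Molino}, i.e., of the transverse fields given by $\mft=\RR^n$. No nonzero element of $\mft$ gives the zero field, because $G\times U$ acts freely on an open dense set. The monodromy is the surjection $\pi_1(M)\to\Lambda\to\Gamma$. The closed leaves correspond to the points $p\in B$ with $Tp\subset Up$, so $C/\F=O^T$.

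By density, the basic forms are the $G$-invariant $U$-basic forms on $B$. They lie in the complex of $\Gamma$-invariant $U$-basic forms, which is the de Rham complex of $O$. Locally over $B/(G\times U)$ this is the inclusion of the $T$-invariant forms, a quasi-isomorphism by averaging. A Mayer--Vietoris argument gives $H^*(M,\F)\cong H^*(O)$. The theorem now follows from \eqref{eq:gain} and \eqref{eq:double} by taking $\lambda$ large.
\end{proof}

\begin{rem}
With $K=K^1$ the construction applies to every finitely generated $\Gamma\subset\GL_n(\ZZ)$. So each such group is the monodromy group of a Riemannian foliation on a compact manifold that has closed leaves.
\end{rem}

\subsection{Nonabelian structural algebras}
Nonabelian compact connected groups are known not to obey Smith theory, see for instance \cite{Oliver}. The following simple construction suffices for our purposes.

\begin{thm}\label{thm:nonabelian}
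Let $\mfg$ be nonabelian of compact type and $k\geq1$. There is a transversely oriented Riemannian foliation on a compact manifold, with structural algebra $\mfg$ and $\Gamma=1$, that has $\dim H^*(M,\F)=2$ and exactly $2k+2$ closed leaves.
\end{thm}
\begin{proof}
Let $G$ be compact and connected with Lie algebra $\mfg$, and let $N\neq G$ be the normalizer of a maximal torus. The space $G/N$ has the real cohomology of a point. By the Mostow--Palais embedding theorem there is a faithful representation $V$ containing a vector $v$ with stabilizer $N$, and we may assume $V^G=0$.

In the sphere $S=V\cup\{\infty\}$ choose disjoint, isomorphic invariant tubes around the orbits of $v,2v,\ldots,kv$. Each tube is acyclic. By Alexander duality so is its complement, which has the same boundary and contains two fixed points. Replace each of the $k$ tubes by a copy of its complement. By excision and the long exact sequences of the pairs, the resulting closed $G$-manifold $X$ has the real cohomology of $S$. It is thus orientable, and it has $2k+2$ fixed points.

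Now suspend a homomorphism with dense image from a surface group to $G$. The monodromy of the resulting foliation is inner, its basic cohomology is $H^*(\Omega(X)^G)=H^*(X)$, and its closed leaves correspond to the fixed points.
\end{proof}

\appendix
\section{The von Neumann rank}

Let $\Gamma$ be a finitely generated, residually finite group. A matrix $A$ over $\RR\Gamma$ acts by right multiplication on row vectors with entries in $\ell^2(\Gamma)$, and $\rk_\Gamma A$ is the von Neumann dimension of the closure of the image. A finite free complex with ranks $n_j$ and differentials $A_j$ has the $L^2$-Betti numbers $\beta_j=n_j-\rk_\Gamma A_j-\rk_\Gamma A_{j-1}$. They are homotopy invariant, hence defined for perfect complexes.

\begin{thm}\label{thm:L2facts}
Let $\K$ be a perfect complex of $\RR\Gamma$-modules.
\begin{enumerate}
\item For every chain of normal subgroups $\Gamma_i$ of finite index with trivial intersection, $\beta_j(\K)=\lim_i\dim H^j(\K_{\Gamma_i})/[\Gamma:\Gamma_i]$. In particular $\beta_j$ is subadditive in short exact sequences of perfect complexes.
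\item For every finite-dimensional representation $V$ of $\Gamma$, the complex $\K\otimes V$ with the diagonal action satisfies $\beta_j(\K\otimes V)=\beta_j(\K)\dim V$.
\end{enumerate}
\end{thm}

The first part is due to L\"uck \cite{Lueck} for rational coefficients and to Jaikin-Zapirain \cite[Theorem 1.3]{Jai19} for complex coefficients and arbitrary sofic approximations. The second part is \cite[Theorem 1.1]{BJ}, which holds for all sofic groups. For locally indicable groups it was first proved by Kielak and Sun \cite{KS}.

The next proposition follows from \cite{Jai21} and \cite{JL}. We include a short proof.

\begin{prop}\label{prop:residual}
If $\Gamma$ is residually (amenable and locally indicable), then it satisfies \eqref{condition}.
\end{prop}
\begin{proof}
Passing to a submatrix, we may assume that $A$ is square and $\varepsilon(A)$ is invertible. The class of amenable locally indicable groups is closed under subgroups and finite products. So there is a chain of normal subgroups $N_i$ with trivial intersection whose quotients lie in this class.

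By Howie and Schneebeli \cite{HS}, a map of free modules over the real group ring of a locally indicable group is injective if its augmentation is. Hence the left translates of the rows of $A$ over $\RR[\Gamma/N_i]$ are linearly independent. Sufficiently invariant F\o lner sets in the groups $\Gamma/N_i$ give a sofic approximation of $\Gamma$. In the finite matrices approximating $A$, all but a vanishing proportion of the rows are such translates. By \cite[Theorem 1.3]{Jai19} their normalized ranks converge to $\rk_\Gamma A$, so $A$ has full rank.
\end{proof}

The following standard observation underlies the converse of the theorem of Howie and Schneebeli.

\begin{lemma}\label{lem:matrix}
If $\Gamma$ is not locally indicable, there are nontrivial elements $g_1,\ldots,g_s\in\Gamma$, with $s\geq1$, and an $s\times s$ matrix $J$ over $\ZZ\Gamma$ such that $\det\varepsilon(J)\neq0$ and $\sum_i(g_i-1)J_{ij}=0$ for all $j$. In particular \eqref{condition} fails.
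\end{lemma}
\begin{proof}
Let the $g_i$ generate a nontrivial subgroup $H$ whose abelianization has finite order $m$. The augmentation ideal $\mathfrak I$ of $\ZZ H$ is generated by the $g_i-1$ as a right ideal, and $\mathfrak I/\mathfrak I^2$ is the abelianization of $H$. So $m(g_j-1)=\sum_i(g_i-1)b_{ij}$ with $b_{ij}\in\mathfrak I$. Put $J_{ij}=m\delta_{ij}-b_{ij}$. As $J$ has a nonzero kernel, $\rk_\Gamma J<s=\rk\varepsilon(J)$.
\end{proof}

\section{Equivariant thickenings}

We need a version of the equivariant thickening of cell complexes, compare \cite{Paw}, for the groups $G=T\rtimes\Gamma$ and $U$ of Section \ref{sec:examples}.

\begin{lemma}\label{lem:thickening}
Let $\B$ be a $G\times U$-space obtained by successively attaching finitely many cells $(G\times U)/H\times D^k$, where the subgroups $H\subset T\times U$ are closed and satisfy $H\cap T=1$. Then $\B$ is equivariantly homotopy equivalent to a smooth $G\times U$-manifold $B_0$ with boundary, on which $G$ acts freely and properly, such that $B_0/G$ is a compact invariant submanifold of codimension zero in a representation of $U$.
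\end{lemma}
\begin{proof}
We use induction on the number of cells. Suppose that $B_0$ and $W_0=B_0/G\subset V$ are constructed, and that a cell $(G\times U)/H\times D^k$ is to be attached. Up to homotopy, its attaching map is given by a smooth map from $S^{k-1}$ to the interior of $B_0^H$. We identify $H$ with its image in $U$, project this map to $W_0^H$, and extend it to a smooth map $\alpha:D^k\to V^H$.

The torus $U/H$ is an orbit in a representation $\CC^l$ of $U$. The map
$$
(uH,x)\mapsto(u\alpha(x),\,uH,\,x,\,1-|x|^2)\in V\times\CC^l\times\RR^k\times\RR
$$
is an equivariant embedding of $U/H\times D^k$. Let $D\subset\CC^l\times\RR^k$ be a large disc. The embedded cell meets $W_0\times D\times[-1,0]$ exactly along its own boundary, transversely to the top face. Adding a thin invariant tubular neighborhood of the cell attaches a handle $U\times_H(D^k\times D')$, where $D'$ is a disc in a representation of $H$. After rounding corners we again have a compact submanifold of codimension zero.

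The original attaching map identifies the preimage of $U/H\times S^{k-1}$ in $B_0\times D\times[-1,0]$ with $(G\times U)/H\times S^{k-1}$. By radial parallel transport for a $U$-invariant connection, the preimage of the whole attaching region is identified with $(G\times U)\times_H(S^{k-1}\times D')$. We attach the handle $(G\times U)\times_H(D^k\times D')$ along it. Up to equivariant homotopy this attaches the given cell, and the quotient by $G$ is the submanifold just constructed.
\end{proof}

\end{document}
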